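\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bfe}{\mathbf{e}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\newtheorem{cor}[lem]{Corollary}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\rule{2mm}{2mm}\medskip}

\title{Standing waves of the nonlinear Schr\"odinger equation\\ concentrating on unstable closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

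\begin{document}
\maketitle

\noindent{\sc abstract}. We study the equation $-\D_g u+Vu-\lambda u=|u|^{p-1}u$ on a closed $n$-dimensional manifold when $\lambda\to+\infty$. Let $1<p<\frac{n+1}{n-3}$, $p\ne\frac{n+3}{n-1}$. We show that every simple non-degenerate closed geodesic, stable or not, carries exact solutions concentrating on it, for all $\lambda$ in a set of density one. On hyperbolic manifolds we also treat $p=\frac{n+3}{n-1}$, which is the cubic equation when $n=3$, and the solutions then have bounded mass. In negative curvature, standing waves can therefore concentrate completely on one periodic orbit, which linear eigenfunctions cannot do. In that setting we also prove that the growth exponent of the amplitude and the transverse mass needed for concentration are optimal.

\bigskip
\centerline{\bf AMS subject classification: 35B25, 35B34, 35J61, 35Q55, 58J51}

\section{Introduction}

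The subject of this paper is the high-frequency behavior of solutions to
\begin{equation}\label{eq:main}\tag{$NLS_\lambda$}
-\D_g u+V(x)u-\lambda u=|u|^{p-1}u\qquad\hbox{ on } M.
\end{equation}
Here $(M,g)$ is a smooth closed Riemannian manifold of dimension $n\ge2$, $V$ is a smooth real function, $p>1$, $u$ is complex-valued and $\lambda$ is large and positive. If $u$ solves \eqref{eq:main}, then $e^{-i\lambda t}u$ is a standing wave of the focusing Schr\"odinger equation, and $e^{i\sqrt\lambda t}u$ is a periodic solution of the wave equation
\begin{equation}\label{eq:wave}
\pa_t^2\psi-\D_g\psi+V\psi=|\psi|^{p-1}\psi .
\end{equation}

Without the nonlinear term, whether a wave can stay near a closed geodesic $\g$ depends on the stability of $\g$. A non-resonant elliptic geodesic carries quasimodes, the Gaussian beams of \cite{bl}, \cite{ral}. Quasimodes need not be close to eigenfunctions, see \cite{arn}, although on generic surfaces some are, see \cite{cdv}. Near a hyperbolic geodesic there are no such beams, see \cite{chr}, \cite{en}. On negatively curved manifolds, Rudnick and Sarnak \cite{rs} conjectured that eigenfunctions equidistribute, and Anantharaman \cite{ana} proved that they cannot concentrate entirely on a closed geodesic.

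A.~Weinstein \cite{wei} discovered that a nonlinearity can turn quasimodes into exact solutions. For $M=S^2$, $p=3$ and $V$ odd, he found periodic solutions of \eqref{eq:wave} which stay concentrated for all times. On general manifolds, Thomann \cite{tho} and Albin, Christianson, Marzuola and Thomann \cite{acmt} constructed nonlinear quasimodes. These are approximate solutions, and they require $\g$ to be elliptic. This leaves the following problem, which to our knowledge has remained open: {\em on a manifold without symmetries, does a closed geodesic carry exact solutions of \eqref{eq:main} with $\lambda\to+\infty$, and can it do so when it is unstable?} We give a positive answer.

Much more is known when the linear part of the equation is positive, as for $\lambda\to-\infty$. Solutions concentrating at points go back to \cite{fw}, and solutions concentrating on curves and submanifolds were obtained in \cite{dkw}, \cite{msy}. Mahmoudi, Malchiodi and Montenegro \cite{mmm} constructed complex solutions whose phase oscillates along a curve. In all these works the linearized operator is coercive away from the limit set. For $\lambda\to+\infty$ this is false, since a concentrated solution resonates with waves that fill the whole manifold.

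Let us describe the solutions. Set $d=n-1$ and let $(s,y)\in\R\times\R^d$ be Fermi coordinates along $\g$. We look for $u$ close to
$$
\delta^{\frac1{p-1}}e^{iks}\varphi(s,\sqrt\delta\,y),\qquad \delta=k^2-\lambda>0 .
$$
With $Y=\sqrt\delta\,y$ and $h=k/\delta$, the leading terms of \eqref{eq:main} give
$$
2ih\,\pa_s\varphi=-\D_Y\varphi+\varphi-|\varphi|^{p-1}\varphi+h^2R(Y,Y)\varphi ,
$$
where $R(s)$ is the curvature matrix in the Jacobi equation $\Phi''+R\Phi=0$. This is a Schr\"odinger equation in which arc-length is the time. In negative curvature its potential is repulsive, and linear waves spread. For small $h$, however, the equation has a soliton close to the positive radial solution of
\begin{equation}\label{eq:U}
-\D U+U=U^p\quad\hbox{ in }\R^d,\qquad U(Y)\to0\ \hbox{ as }|Y|\to\infty .
\end{equation}
As in \cite{bj}, the soliton moves like a classical particle, so its center solves the Jacobi equation. The natural hypothesis is therefore that $\g$ be {\em non-degenerate}, meaning that it has no non-zero periodic normal Jacobi field. We put
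$$
p_c=1+\frac4d=\frac{n+3}{n-1},\qquad \cM=\int_{\R^d}U^2 .
$$

\begin{thm}\label{t:1}
Let $\g$ be a simple non-degenerate closed geodesic of length $\ell$. Let $p>1$, $p\neq p_c$, with $p<\frac{n+1}{n-3}$ if $n\ge4$. Fix $\eta\in(0,\frac1{15})$ and $K\ge n$. Then there is a set $\mathcal B\subset(0,\infty)$, with $|\mathcal B\cap(0,T)|=O(T^{1-\eta/4})$ as $T\to\infty$, such that for every $\lambda>0$ outside $\mathcal B$ problem \eqref{eq:main} has a solution $u_\lambda\in C^2(M;\C)$ with the following properties. For some $k\in\frac{2\pi}\ell\Z$ with $\delta=k^2-\lambda\asymp\lambda^{\frac{1+\eta}2}$, one has uniformly near $\g$
\begin{equation}\label{eq:prof}
u_\lambda(s,y)=\delta^{\frac1{p-1}}e^{iks}\,U(\sqrt\delta\,y)\left(1+O(\lambda^{-\eta/2})\right)+O(\lambda^{-K}).
\end{equation}
Moreover $|u_\lambda|+|\n u_\lambda|=O(\lambda^{-K})$ at distance larger than $\lambda^{-1/4}$ from $\g$.
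\end{thm}

\begin{thm}\label{t:2}
Let $p=p_c$, and let $\g$ be a simple closed geodesic such that all planes containing $\dot\g$ have the same constant negative curvature. Then the conclusions of Theorem \ref{t:1} hold, and $\|u_\lambda\|_{L^2}^2\to\ell\cM$.
\end{thm}

\begin{rem}
(a) The upper bound on $p$ is the condition for \eqref{eq:U} to have a solution. It allows exponents which are supercritical in dimension $n$.

(b) By \eqref{eq:prof}, $\|u_\lambda\|^2_{L^2}\sim\ell\cM\,\delta^{\frac2{p-1}-\frac d2}$. So for $p>p_c$ the mass tends to zero.

(c) We do not know whether $\mathcal B$ can be taken bounded, and we do not treat $p=p_c$ in variable curvature. We make no claim about real-valued solutions or about dynamical stability.
\end{rem}

In negative curvature every closed geodesic is non-degenerate, and the shortest one is simple. Since $\sqrt\delta=o(k)$ in \eqref{eq:prof}, we obtain that quantum unique ergodicity has no analogue for \eqref{eq:main}.

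\begin{cor}
Let $M$ be negatively curved and $p$ as in Theorem \ref{t:1}, or let $M$ be hyperbolic and $p=p_c$. Then there are solutions $u_j$ of $(NLS_{\lambda_j})$, $\lambda_j\to+\infty$, such that the semiclassical measure of $u_j/\|u_j\|_{L^2}$ is carried by a single closed orbit of the geodesic flow. For $p\ge p_c$ the $u_j$ are bounded in $L^2$.
\end{cor}

Our solutions satisfy $\|u_\lambda\|_\infty^{p-1}\asymp\lambda^{(1+\eta)/2}$ with $\eta$ arbitrarily small, and for $p=p_c$ their mass on each normal disc tends to $\cM$. Neither the exponent $\frac12$ nor the constant $\cM$ can be lowered.

\begin{pro}\label{p:sharp}
Suppose $R<0$ along the simple closed geodesic $\g$. Let $u_j\ne0$ solve $(NLS_{\lambda_j})$ with $\lambda_j\to+\infty$. Assume that, outside every neighborhood of $\g$, the $u_j$ are uniformly bounded and have $H^1$ norm $o(\|u_j\|_{L^2(M)})$. Then $\liminf_j\lambda_j^{-1/2}\|u_j\|_\infty^{p-1}>0$. If $p=p_c$, then also
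$$
\liminf_j\ \sup_s\int_{|y|<r_0}|u_j(s,y)|^2dy\ge\cM\qquad\hbox{ for every small } r_0>0 .
$$
\end{pro}

The proof of the theorems uses two known tools. We build approximate solutions of any order by correcting the phase and the position of the profile, as in \cite{mmm}. We then avoid resonances by following the eigenvalues of the linearized operator as the parameter varies, as in \cite{mm}. The main difficulty is that the eigenfunctions with small eigenvalue are not localized near $\g$, and cannot be described by separation of variables. Moreover, the linearized potential varies with $\lambda$ as fast as $\lambda$ itself, so there is no evident monotonicity. We prove that small eigenvalues nevertheless all move in the same direction. A virial identity reduces this to the positivity of the linearized energy of the soliton. Positivity fails only for the modulations of the soliton, which non-degeneracy rules out, and for one guided wave travelling backwards along $\g$, which we avoid by the choice of $\lambda$.

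Section \ref{s:pre} recalls what we need about Fermi coordinates and about $U$. The approximate solutions are built in Section \ref{s:app}, and the linearized operator is studied in Section \ref{s:lin}. Section \ref{s:pf} completes the proof of the two theorems, and Proposition \ref{p:sharp} is proved in the Appendix.

\begin{center}{\bf Notation and conventions}\end{center}

\noindent We write $N(z)=|z|^{p-1}z$, and $N'(z)$ for its real differential. Spaces of complex functions carry the real scalar product $\la f_1,f_2\ra={\rm Re}\int f_1\bar f_2$, and $\|\cdot\|$ is the $L^2$ norm. On $\R^d$ we set $\la Y\ra=(1+|Y|^2)^{1/2}$ and $\|f\|_*=\|e^{-|Y|/2}f\|$. A prime on a function of $s$ denotes $d/ds$. Constants $C,c>0$ may change from line to line, and never depend on $\lambda$. After rescaling the metric, we assume $\ell=2\pi$.

\section{Preliminaries}\label{s:pre}

\subsection{Fermi coordinates}

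We use a parallel orthonormal normal frame along $\g$, with holonomy $\mathcal O\in O(d)$. Functions on the normal bundle are then functions with $w(s+2\pi,y)=w(s,\mathcal Oy)$, and normal sections satisfy $\Phi(s+2\pi)=\mathcal O^{-1}\Phi(s)$. All functions and sections below are of this kind. Since $\g$ is a geodesic,
\begin{equation}\label{eq:met}
g^{ss}=1+R(y,y)+O(|y|^3),\qquad g^{sa}=O(|y|^2),\qquad g^{ab}=\delta^{ab}+O(|y|^2).
\end{equation}
In particular, $\D_g-\pa_s^2-\D_y$ has second order coefficients $O(|y|^2)$ and first order coefficients $O(|y|)$. Under the hypotheses of either theorem, the self-adjoint operator $\Phi\mapsto\Phi''+R\Phi$ is invertible from $H^2$ to $L^2$ sections.

\subsection{The limit profile}

The following facts are classical, see \cite{kw}, \cite{mw2}, \cite{cgnt}. Problem \eqref{eq:U} has a unique positive radial solution. It satisfies $U\asymp\la Y\ra^{\frac{1-d}2}e^{-|Y|}$, and each derivative of $U$ is bounded by a multiple of $U$. The operator $L_-=-\D+1-U^{p-1}$ is non-negative, with kernel spanned by $U$. The operator $L_+=-\D+1-pU^{p-1}$ has exactly one negative eigenvalue, which is simple, and its kernel is spanned by the $\pa_aU$. We set
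$$
\cH w=-\D w+w-N'(U)w=L_+{\rm Re}\,w+iL_-{\rm Im}\,w .
$$
With $Z=-\frac1{p-1}U-\frac12Y\cdot\n U$, direct computation gives
\begin{equation}\label{eq:id}
L_+Z=U,\qquad L_-(Y_aU)=-2\pa_aU,\qquad \int ZU=\Big(\frac d4-\frac1{p-1}\Big)\cM .
\end{equation}
Let $\rho$ be the decaying radial solution of $L_+\rho=|Y|^2U$. If $p=p_c$, then $\int\rho U=\int|Y|^2UZ=\frac12\int|Y|^2U^2$. To treat the two theorems together, we define
$$
(\nu,Z_*)=(2,Z)\ \hbox{ if }p\ne p_c,\qquad (\nu,Z_*)=(4,\rho)\ \hbox{ if }p=p_c .
$$
In both cases
\begin{equation}\label{eq:pair}
\int Z_*U\neq0,\qquad \int Y_aU\,\pa_bU=-\frac\cM2\,\delta_{ab}.
\end{equation}

Let $\cS$ be the space of smooth functions $w(s,Y)$ each of whose derivatives is bounded by $C\la Y\ra^CU$, for some $C$ depending on the derivative. If $f\in\cS$ is orthogonal to $\ker\cH$ for each $s$, then the solution $\cH^{-1}f$ orthogonal to $\ker\cH$ also belongs to $\cS$. Indeed, $L_\pm(\la Y\ra^{j+1}U)\ge c\la Y\ra^jU$ for large $|Y|$, so the maximum principle and interior estimates apply.

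Finally, $N'(U)w=W_1w+W_2\bar w$, where $W_1=\frac{p+1}2U^{p-1}$ and $W_2=\frac{p-1}2U^{p-1}$. Let $-E_0$ be the lowest eigenvalue of $-\D-W_1$, and $\zeta$ its positive radial eigenfunction. Since $W_1>U^{p-1}$, we have $E_0>1$, and so $\zeta=O(e^{-|Y|})$. Moreover
\begin{equation}\label{eq:zeta}
\la(-\D+1-W_1)b,b\ra>0\qquad\hbox{ if } b\in H^1(\R^d),\ b\ne0,\ \int b\zeta=0 .
\end{equation}
Otherwise $L_+=-\D+1-W_1-W_2$ would be negative definite on the span of $\zeta$ and $b$.

\section{Approximate solutions}\label{s:app}

\subsection{Choice of parameters and expansion of the equation}

Let $m$ be a large integer. For $\lambda\in I_m=[m^2,(m+1)^2)$ we define
$$
k=m+\lceil m^\eta\rceil,\qquad \delta=k^2-\lambda,\qquad \e=\delta^{-1/2},\qquad h=\frac k\delta,\qquad \tau=\frac\e{h^8}.
$$
Thus $k$ is constant on $I_m$, and we may use $\delta$ in place of $\lambda$ as parameter. We have $\delta\sim2m^{1+\eta}$, $h\sim\frac12m^{-\eta}$, and $\tau\to0$ because $\eta<\frac1{15}$.

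We set $S(s)=ks+h\beta(s)$, where $\beta$ is a periodic function chosen as follows. If $p=p_c$ we take $\beta=0$. If $p\ne p_c$, by \eqref{eq:id} we can choose $\beta$ so that
\begin{equation}\label{eq:beta}
\int_{\R^d}QUZ\,dY\ \hbox{ does not depend on } s,\qquad\hbox{where }\ Q=R(Y,Y)+2\beta'(s).
\end{equation}
Inserting $u=\delta^{\frac1{p-1}}e^{iS}\varphi(s,y/\e)$ and using \eqref{eq:met}, we find
$$
-\D_gu+(V-\lambda)u-N(u)=\delta^{\frac p{p-1}}e^{iS}F(\varphi),
$$
\begin{equation}\label{eq:F}
F(\varphi)=-\D_Y\varphi+\varphi-N(\varphi)-2ih\,\pa_s\varphi+h^2Q\varphi+P\varphi .
\end{equation}
Here $P$ is a linear differential operator of second order in $(s,Y)$. Its coefficients are sums of terms of the form $h\e$ or $\e^2$, times a monomial in $Y$, times a smooth function of $(s,\e Y,h,\e)$.

We now substitute $\e=\tau h^8$ and work with formal series in $h$, whose coefficients are polynomials in $\tau$ with values in $\cS$. The symbol $O(h^j)$ denotes a series starting at order $j$ or later. Since $U>0$, Taylor expansion defines $F(\varphi)$ for every series $\varphi=U+O(h)$, and $P$ raises the order by at least $9$. The linear part of $F$ is symmetric with respect to the Riemannian density $J\,ds\,dY$, where $J=1+O(\e^2|Y|^2)$. Hence
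\begin{equation}\label{eq:gauge}
{\rm Im}\iint F(\varphi)\,\bar\varphi\,J\,ds\,dY=0 .
\end{equation}

\begin{lem}\label{l:start}
There is a series $\varphi^0=U+O(h^2)$ such that $F(\varphi^0)=O(h^{2\nu+1})$.
\end{lem}

\begin{pf}
For $p\ne p_c$ we take $\varphi^0=U+h^2\varphi_2+ih^3\varphi_3+h^4\varphi_4$, with real $\varphi_j$, even in $Y$, solving
$$
L_+\varphi_2=-QU,\qquad L_-\varphi_3=2\pa_s\varphi_2,\qquad L_+\varphi_4=\tfrac{p(p-1)}2U^{p-2}\varphi_2^2-Q\varphi_2-2\pa_s\varphi_3 .
$$
The first and third equations are solvable by evenness. The second is solvable because $\int\varphi_2U=-\int QUZ$ is constant, by \eqref{eq:beta}.

For $p=p_c$ we have $Q=r|Y|^2$ with a constant $r<0$. As $L_+$ is invertible on radial functions, there is a real radial series $\varphi^0$, independent of $s$, with
\begin{equation}\label{eq:rad}
-\D\varphi^0+(1+h^2r|Y|^2)\varphi^0=(\varphi^0)^p .
\end{equation}
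Then $F(\varphi^0)=P\varphi^0=O(h^9)$.
\end{pf}

\subsection{Variations of the phase and of the position}

We call a series $\varphi$ {\em admissible} if $\varphi=\varphi^0+O(h^{\nu+1})$ and $F(\varphi)=O(h^{2\nu+1})$. The next lemma is where non-degeneracy enters. It will be used both in this section and in the next.

\begin{lem}\label{l:slow}
Let $\varphi$ be admissible and $L=F'(\varphi)$. Given a smooth real periodic function $\alpha(s)$ with zero mean and a smooth normal section $A(s)$, there is a series $w_{\alpha,A}=O(h^{-\nu})$ such that
\begin{equation}\label{eq:slow}
Lw_{\alpha,A}=i\alpha Z_*+(A\cdot Y)U+O(h).
\end{equation}
\end{lem}

\begin{pf}
Let $\Phi$ solve $-2(\Phi''+R\Phi)=A$. Applying $\Phi\cdot\n_Y$ to \eqref{eq:F}, we get
$$
L(\Phi\cdot\n\varphi)=-2ih\,\Phi'\cdot\n U-2h^2R(\Phi,Y)U+O(h^3).
$$
On the other hand $L=\cH-2ih\pa_s+O(h^2)$, so by \eqref{eq:id}
$$
L\big(-ih(\Phi'\cdot Y)U\big)=2ih\,\Phi'\cdot\n U-2h^2(\Phi''\cdot Y)U+O(h^3).
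$$
Therefore we can take $w_{0,A}=h^{-2}\Phi\cdot\n\varphi-ih^{-1}(\Phi'\cdot Y)U$.

Suppose next that $p\ne p_c$, and let $\theta$ be the periodic solution of $4\theta''=\alpha$ with zero mean. Since $N'(\varphi)(i\varphi)=iN(\varphi)$, we have
$$
L(i\theta\varphi)=2h\theta'U+O(h^3),\qquad L(-2h\theta'Z)=-2h\theta'U+4ih^2\theta''Z+O(h^3).
$$
So we can take $w_{\alpha,0}=ih^{-2}\theta\varphi-2h^{-1}\theta'Z$.

Suppose finally that $p=p_c$. Up to $O(h^5)$, the operator $L$ coincides with
$$
L^0w=L^0_+{\rm Re}\,w+iL^0_-{\rm Im}\,w-2ih\pa_sw,
$$
where $L^0_+=-\D+1+h^2r|Y|^2-p(\varphi^0)^{p-1}$ and $L^0_-=-\D+1+h^2r|Y|^2-(\varphi^0)^{p-1}$. Let $\Lambda=\frac d2+Y\cdot\n$. From \eqref{eq:rad} and its derivative under the scaling $t^{d/2}\varphi^0(tY)$, we obtain
$$
L^0_-\varphi^0=0,\qquad L^0_+\Lambda\varphi^0=-2\varphi^0-4h^2r|Y|^2\varphi^0,\qquad L^0_-(|Y|^2\varphi^0)=-4\Lambda\varphi^0 .
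$$
It follows that, for any periodic $\theta$,
$$
L^0\Big(i\theta\varphi^0+h\theta'\Lambda\varphi^0-\frac i2h^2\theta''|Y|^2\varphi^0\Big)=-h^3(\theta'''+4r\theta')|Y|^2\varphi^0 .
$$
If we add $h^3(\theta'''+4r\theta')\rho$ inside the bracket, the right-hand side becomes $-2ih^4(\theta''''+4r\theta'')\rho+O(h^5)$. Since $r<0$, the equation $-2(\theta''''+4r\theta'')=\alpha$ has a unique periodic solution with zero mean. We let $w_{\alpha,0}$ be $h^{-4}$ times the enlarged bracket.

In both cases $w_{\alpha,A}=w_{\alpha,0}+w_{0,A}$.
\end{pf}

\begin{rem}\label{r:der}
By the above formulas, the coefficients of $w_{\alpha,A}$ and of the remainder in \eqref{eq:slow} are finite sums of fixed functions, bounded by $C\la Y\ra^CU$, multiplied by derivatives of $\theta$ of order at most $\nu$ or of $\Phi$ of order at most $2$. The only exceptions are terms produced by $P$, which contain one more derivative and a factor $h^8$. Also, $\|\theta\|_{H^{\nu+j}}+\|\Phi\|_{H^{2+j}}\le C\|(\alpha,A)\|_{H^j}$ for $j=0,1$.
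\end{rem}

\subsection{Expansion to any order}

\begin{pro}\label{p:formal}
There is an admissible series $\varphi$ with $F(\varphi)=0$.
\end{pro}

\begin{pf}
We start from $\varphi^0$ and argue by induction. Let $\varphi$ be admissible, with $F(\varphi)=h^jf+O(h^{j+1})$ and $j\ge2\nu+1$. By \eqref{eq:pair} there are $\alpha$ and $A$ such that $\tilde f=f-i\alpha Z_*-(A\cdot Y)U$ is orthogonal to $\ker\cH$ for each $s$. By \eqref{eq:gauge} we have $\iint U\,{\rm Im}f=0$, so $\alpha$ has zero mean. Then $w=w_{\alpha,A}+\cH^{-1}\tilde f$ satisfies $w=O(h^{-\nu})$ and $Lw=f+O(h)$. Hence
$$
F(\varphi-h^jw)=O(h^{j+1})+O(h^{2j-2\nu})=O(h^{j+1}),
$$
and $\varphi-h^jw$ is again admissible. The corrections have increasing order, so they converge as formal series.
\end{pf}

From now on $\varphi$ denotes this series truncated at a large order $N_0$, to be fixed in Section \ref{s:pf}. Let $\chi=\chi_1(|y|/r_m)$, where $r_m=(\log m)^2m^{-\frac{1+\eta}2}$ and $\chi_1$ is a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Notice that $\chi$ does not depend on $\lambda\in I_m$. Our approximate solution is
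$$
u_0=\delta^{\frac1{p-1}}\chi\,e^{iS}\varphi(s,y/\e).
$$
On the support of $\chi$ we have $|Y|\le C(\log m)^2$, so that $\varphi/U=1+O(h^2\la Y\ra^C)=1+o(h)$. By Taylor's formula, the formal identities above become estimates there, a term $O(h^j)$ being bounded by $Ch^j\la Y\ra^CU$. Where $\chi\ne1$, the function $U$ is smaller than any power of $1/m$. Therefore, for any given $K_0$, if $N_0$ and then $m$ are large,
\begin{equation}\label{eq:err}
\|\mathcal E\|_\infty\le m^{-K_0},\qquad\hbox{where }\ \mathcal E=-\D_gu_0+(V-\lambda)u_0-N(u_0).
\end{equation}
We also record that $\|u_0\|\ge m^{-n}$, $\|N'(u_0)\|_\infty\le C\delta$ and $\|\pa_\delta u_0\|\le C\|u_0\|/\delta$.

\section{Study of the linearized operator}\label{s:lin}

Let $\cL=-\D_g+V-\lambda-N'(u_0)$. This operator is real-linear and self-adjoint, and $\cL(iu_0)=i\mathcal E$. To remove this almost zero mode we set
$$
\tilde\cL=\cL+\delta\la\cdot,\bfe\ra\bfe,\qquad \bfe=iu_0/\|u_0\| .
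$$
Since $\chi$ is fixed, $\tilde\cL+\D_g$ is a $C^1$ family of bounded operators for $\lambda\in I_m$. We assume $K_0\ge3n$ in \eqref{eq:err}.

We say that $\lambda\in I_m$ is {\em regular} if
\begin{equation}\label{eq:reg}
|j^2-\lambda-E_0\delta|\ge m^{1-\eta/2}\qquad\hbox{ for all } j\in\Z .
\end{equation}
The function $\lambda+E_0\delta=E_0k^2-(E_0-1)\lambda$ is affine with non-zero slope. On $I_m$ it covers an interval of length $O(m)$ made of numbers of size $m^2$. So the regular values form a bounded number of intervals, and their complement in $I_m$ has measure $O(m^{1-\eta/2})$. The core of the paper is the following result.

\begin{pro}\label{p:mono}
There is $c_0>0$ with the following property for all large $m$. If $\lambda\in I_m$ is regular, and $\tilde\cL v=\mu v$ with $\|v\|=1$ and $|\mu|\le m^{-n}$, then $\la(\pa_\delta\tilde\cL)v,v\ra\ge c_0/2$.
\end{pro}

We fix such a $v$ in the next three subsections. All estimates are uniform in $\lambda$ and $v$ as $m\to\infty$.

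\subsection{Reduction to a model problem}

Pairing the eigenvalue equation with $\bfe$ gives $(\delta-\mu)\la v,\bfe\ra=-\la v,\cL\bfe\ra$. Hence, using also elliptic estimates,
\begin{equation}\label{eq:v}
\delta|\la v,\bfe\ra|+\|\cL v\|\le Cm^{-n},\qquad \|\n v\|\le Cm,\qquad \|\n^2v\|\le Cm^2 .
\end{equation}
On the normal bundle, with measure $ds\,dY$, define $w(s,Y)=\e^{d/2}(\chi e^{-iS}v)(s,\e Y)$. Then $\|w\|\le1+o(1)$. Put $\cW=N'(U)$ and $\tilde\cW=\cW+\frac12Y\cdot\n\cW$.

\begin{lem}
We have
\begin{equation}\label{eq:der}
\la(\pa_\delta\tilde\cL)v,v\ra=1-\la\tilde\cW w,w\ra+o(1),
\end{equation}
\begin{equation}\label{eq:model}
\big(-\D_Y+1-2ih\pa_s-\e^2\pa_s^2-\cW\big)w=f,\qquad \|f\|_*\le Ch^2 .
\end{equation}
\end{lem}

\begin{pf}
By \eqref{eq:v} the rank one term contributes $o(1)$ to \eqref{eq:der}. Next, $-\pa_\delta\lambda=1$ and $N'(u_0)=\delta\chi^{p-1}e^{iS}N'(\varphi)e^{-iS}$. At fixed $(s,y)$, the derivative $\delta\pa_\delta$ acts on $\varphi$ as $\frac12Y\cdot\n-h\pa_h+\frac{15}2\tau\pa_\tau$, and $\delta\pa_\delta S=O(h)$. Since $\varphi=U+O(h^2)$, we obtain \eqref{eq:der}.

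For \eqref{eq:model}, observe that
$$
\e^2(-\pa_s^2-\D_y-\lambda)(e^{iks}w)=e^{iks}(-\D_Y+1-2ih\pa_s-\e^2\pa_s^2)w .
$$
We compare this with $\e^2\cL v$. Where $\chi=1$, the metric produces errors bounded by $C\e^4|Y|^2|\n^2v|+C\e^3|Y||\n v|$, by \eqref{eq:met}. The factor $e^{-ih\beta}$ produces errors bounded by $C\e^2h(|\n v|+|v|)$. The terms $\e^2Vv$ and $N'(\varphi)-N'(U)$ give $Ch^2|v|$. Since $\e^2m\asymp h$ and $\e\le h$, all of these, and $\e^2\cL v$, are $O(h^2)$ in the weighted norm by \eqref{eq:v}. Where $\chi\neq1$ the errors are at most polynomial in $m$, while $e^{-|Y|/2}\le e^{-c(\log m)^2}$.
\end{pf}

The unitary map $b\mapsto b\circ\mathcal O$ of $L^2(\R^d)$ has pure point spectrum, as one sees using spherical harmonics. We can therefore write
$$
w=\sum_qe^{iqs}a_q(Y),\qquad \bar w=\sum_qe^{iqs}b_q(Y),\qquad b_q=\overline{a_{-q}},
$$
where $q$ runs over a countable subset of $\R$, and $a_q\circ\mathcal O=e^{2\pi iq}a_q$. These sums are orthogonal with respect to any radial weight. Let $X_q=\sqrt\pi(a_q,b_q)$, and define $f_q$ from $f$ in the same way. On pairs, $\cW$ acts as the matrix $\left(\begin{smallmatrix}W_1&W_2\\W_2&W_1\end{smallmatrix}\right)$. Then
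\begin{equation}\label{eq:sums}
\sum_q\|X_q\|^2=\|w\|^2,\qquad\sum_q\la\tilde\cW X_q,X_q\ra=\la\tilde\cW w,w\ra,\qquad\sum_q\|f_q\|_*^2\le Ch^4,
\end{equation}
and \eqref{eq:model} becomes
\begin{equation}\label{eq:q}
(-\D+E_q-\cW)X_q=f_q,\qquad E_q={\rm diag}(E^+_q,E^-_q),
\end{equation}
where $E^\pm_q=\e^2((k\pm q)^2-\lambda)=1\pm2hq+\e^2q^2$. The pair $X_{-q}$ is obtained from $X_q$ by conjugating and exchanging the components, so it suffices to consider $q\ge0$.

\subsection{The exceptional directions}

For $X=(a,b)$ and $q\ge0$ we define
$$
\sigma_q(X)=\begin{cases}
\big(\int(a-b)U,\ \int(a+b)YU\big)&\hbox{ if } q=0,\\
\big(\int(a-b)Z_*,\ \int(a+b)YU\big)&\hbox{ if } 0<q\le1/h,\\
0&\hbox{ if } 1/h<q\le k,\\
\int b\,\zeta&\hbox{ if } q>k.
\end{cases}
$$
The first two lines measure modulations of the soliton. The last one measures the guided wave travelling backwards.

\begin{lem}\label{l:sigma}
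We have $\sum_{q\ge0}|\sigma_q(X_q)|^2=o(1)$.
\end{lem}

\begin{pf}
Let $\alpha(s)$ be the part of $\int Z_*{\rm Im}\,w\,dY$ with frequencies $0<|q|\le1/h$. Let $A(s)$ be the part of $\int YU\,{\rm Re}\,w\,dY$ with frequencies $|q|\le1/h$. Set $\kappa=\|(\alpha,A)\|$, so that $\|(\alpha,A)\|_{H^1}\le C\kappa/h$. We use the test function $z=\e^{-d/2}\chi e^{iS}w_{\alpha,A}$, with $w_{\alpha,A}$ truncated at order $N_0$. By Lemma \ref{l:slow} and Remark \ref{r:der}, $\|z\|\le Ch^{-4}\kappa$ and
$$
\big\|\e^2\cL z-\e^{-d/2}\chi e^{iS}\big(i\alpha Z_*+(A\cdot Y)U\big)\big\|\le Ch\kappa .
$$
Pairing with $v$ gives $\la v,\e^2\cL z\ra=\kappa^2+O(h\kappa)$. By \eqref{eq:v}, the left-hand side equals $\e^2\la\cL v,z\ra=o(1)\kappa$. Hence $\kappa=o(1)$. Moreover $\la v,\bfe\ra=o(1)$ gives $\iint U\,{\rm Im}\,w=o(1)$. By Parseval's identity, this proves the claim for the range $q\le1/h$.

Now let $q>k$, and write $X_q=(a,b)$, $f_q=(f^+,f^-)$. Since $\zeta$ is radial, $\int b\zeta=0$ unless $q\in\Z$. For $q\in\Z$, condition \eqref{eq:reg} gives
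$$
|E_q^--E_0|=\e^2\big|(q-k)^2-\lambda-E_0\delta\big|\ge c\,h^{3/2}.
$$
Multiplying the second equation in \eqref{eq:q} by $\zeta$, we find
$$
(E^-_q-E_0)\int b\zeta=\int aW_2\zeta+\int f^-\zeta .
$$
Multiplying the first by $W_2\zeta$, we find $E_q^+|\int aW_2\zeta|\le C(\|X_q\|+\|f_q\|_*)$, and here $E^+_q\ge3\e^2k^2\ge h^{-2}$. Therefore
$$
|\sigma_q(X_q)|\le Ch^{-3/2}\big(h^2\|X_q\|+\|f_q\|_*\big).
$$
By \eqref{eq:sums}, the sum of the squares over $q>k$ is $O(h)$.
\end{pf}

\subsection{A uniform virial estimate}

\begin{lem}\label{l:vir}
There are $c_0\in(0,1)$ and $C$ such that, for all large $m$, all $\lambda\in I_m$, all real $q\ge0$ and all $X\in H^2(\R^d;\C^2)$,
$$
\la\tilde\cW X,X\ra\le(1-c_0)\|X\|^2+C\|(-\D+E_q-\cW)X\|_*^2+C|\sigma_q(X)|^2 .
$$
\end{lem}

\begin{pf}
If not, there are sequences $m_j\to\infty$, $\lambda_j$, $q_j$ and $X_j$ with $\|X_j\|=1$ and
$$
\liminf_j\la\tilde\cW X_j,X_j\ra\ge1,\qquad\|(-\D+E_{q_j}-\cW)X_j\|_*\to0,\qquad\sigma_{q_j}(X_j)\to0 .
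$$
Passing to a subsequence, $X_j\rightharpoonup X=(a,b)$, and $E^\pm_{q_j}$ and $\kappa_j=2h_jq_j$ have limits in $[-\infty,+\infty]$.

We claim that $X_j\to X$ in $L^2_{loc}$, and that a component of $X$ vanishes if the corresponding $E^\pm_{q_j}$ is unbounded. Let $g_j$ be one of the components of $X_j$, and $E_j$ the corresponding number. Then $(-\D+E_j)g_j$ is bounded in $L^2_{loc}$. If $E_j$ is bounded, the claim follows from elliptic estimates. If $E_j\to+\infty$, it follows by testing with a cutoff of $g_j$. If $E_j\to-\infty$, put $\hbar=|E_j|^{-1/2}$, so that $(-\hbar^2\D-1)g_j=o(\hbar)$ in $L^2_{loc}$. Any semiclassical defect measure of $g_j$ is then supported in $\{|\xi|=1\}$ and invariant under $(Y,\xi)\mapsto(Y+t\xi,\xi)$, see \cite[Chapter 5]{zw}. Being finite, it vanishes. No mass escapes to $|\xi|=\infty$, because $\hbar^2\D g_j$ is bounded in $L^2_{loc}$. So $g_j\to0$ in $L^2_{loc}$, and the claim is proved.

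Since $\tilde\cW$ decays at infinity, we deduce
\begin{equation}\label{eq:contra}
\la\tilde\cW X,X\ra\ge1\ge\|X\|^2,\qquad\hbox{and in particular } X\ne0 .
\end{equation}
We now use the virial theorem, see \cite[Theorem XIII.59]{rsim}: an $L^2$ solution of $(-\D+E-\cW)X=0$, with $E$ a constant real diagonal matrix, satisfies $2\|\n X\|^2=-\la(Y\cdot\n\cW)X,X\ra$. This can be written as
\begin{equation}\label{eq:virial}
\|X\|^2-\la\tilde\cW X,X\ra=\la(-\D+1-\cW)X,X\ra .
\end{equation}
The same identity holds for scalar equations, with $W_1$ in place of $\cW$. There are three cases.

\smallskip\noindent{\em Case 1: $\kappa_j\to0$.} Then $\e_jq_j\to0$ and $(-\D+1-\cW)X=0$. So $X$ is a combination of $(U,-U)$ and of the $(\pa_aU,\pa_aU)$. For large $j$ we have $q_j\le1/h_j$. Hence $\sigma_{q_j}(X_j)\to0$ and \eqref{eq:pair} force $X=0$, against \eqref{eq:contra}.

\smallskip\noindent{\em Case 2: $\kappa_j\to\kappa\in(0,\infty)$.} Again $\e_jq_j\to0$, so $E^\pm_{q_j}\to1\pm\kappa$, and
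$$
L_+(a+b)=-\kappa(a-b),\qquad L_-(a-b)=-\kappa(a+b).
$$
Consequently $\la L_+(a+b),a+b\ra=\la L_-(a-b),a-b\ra$. The right-hand side of \eqref{eq:virial} is the mean of these two numbers, and it is non-positive by \eqref{eq:contra}. As $L_-\ge0$, we get $L_-(a-b)=0$. The two equations then give $a+b=0$ and $a-b=0$, against \eqref{eq:contra}.

\smallskip\noindent{\em Case 3: $\kappa_j\to\infty$.} Then $E^+_{q_j}\to\infty$, so $a=0$. Thus $b\ne0$, and $E^-_{q_j}$ has a finite limit $E$. For $q\le k$ one has $E_q^-=1-\e^2q(2k-q)\le1-hq$. Hence $q_j>k_j$ for large $j$, which gives $\int b\zeta=0$. Moreover $(-\D+E-W_1)b=0$. The scalar form of \eqref{eq:virial} and \eqref{eq:contra} yield $\la(-\D+1-W_1)b,b\ra\le0$, against \eqref{eq:zeta}.
\end{pf}

\noindent{\sc Proof of Proposition \ref{p:mono}}.\enspace We apply Lemma \ref{l:vir} to each $X_q$ with $q\ge0$, use the symmetry for $q<0$, and sum. By \eqref{eq:sums} and Lemma \ref{l:sigma}, $\la\tilde\cW w,w\ra\le1-c_0+o(1)$. The conclusion follows from \eqref{eq:der}.\hfill\rule{2mm}{2mm}

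\subsection{Invertibility for most values of $\lambda$}

\begin{pro}\label{p:inv}
There is $C_1$, independent of $N_0$, such that the following holds for large $m$. For all $\lambda\in I_m$ outside a set of measure $O(m^{1-\eta/2})$, the operator $\tilde\cL$ is invertible and
$$
\|\tilde\cL^{-1}f\|_{C^1(M)}\le m^{C_1}\|f\|_\infty .
$$
\end{pro}

\begin{pf}
Let $\mu_1\le\mu_2\le\dots$ be the eigenvalues of $\tilde\cL$. They are Lipschitz functions of $\delta$. At a point of differentiability, $\pa_\delta\mu_j=\la(\pa_\delta\tilde\cL)v,v\ra$ for some unit eigenfunction $v$ with eigenvalue $\mu_j$, see \cite{kato}.

Fix one of the boundedly many intervals of regular values. By Proposition \ref{p:mono}, $\pa_\delta\mu_j\ge c_0/2$ almost everywhere on the set where $|\mu_j|<m^{-n}$. So $\mu_j$ crosses the band $(-m^{-n},m^{-n})$ at most once, and it lies in the band on a set of length at most $4m^{-n}/c_0$. Since $\tilde\cL\ge-\D_g-Cm^2$, Weyl's law shows that only indices $j\le Cm^n$ can enter the band. Removing from the regular values a set of measure $O(1)$, we thus have $\|\tilde\cL^{-1}\|_{L^2\to L^2}\le m^n$.

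Finally, $z=\tilde\cL^{-1}f$ solves
$$
(1-\D_g)z=f+(1+\lambda-V+N'(u_0))z-\delta\la z,\bfe\ra\bfe ,
$$
and $\|\bfe\|_\infty\le m^n$. A number of applications of the $L^t$ estimates which depends only on $n$ gives the $C^1$ bound, each one costing a fixed power of $m$.
\end{pf}

\section{Proof of Theorems \ref{t:1} and \ref{t:2}}\label{s:pf}

Let $G(z)=N(u_0+z)-N(u_0)-N'(u_0)z$ and $p_0=\min\{1,p-1\}$. There is $C_2$, independent of $N_0$, such that for large $m$ and $|z_1|,|z_2|\le1$,
$$
|G(z_1)-G(z_2)|\le m^{C_2}\max\{|z_1|,|z_2|\}^{p_0}|z_1-z_2| .
$$
Choose $K_1>2K$ with $p_0K_1>C_1+C_2$. Then fix $N_0$ so that \eqref{eq:err} holds with $K_0=K_1+C_1+3n$. For $\lambda$ as in Proposition \ref{p:inv}, the map $z\mapsto\tilde\cL^{-1}(G(z)-\mathcal E)$ is a contraction of the ball of radius $m^{-K_1}$ in $C^0(M;\C)$. Its fixed point satisfies $\|z\|_{C^1}\le m^{-K_1}$, and $u=u_0+z$ solves
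$$
-\D_gu+(V-\lambda)u-N(u)=-\delta\la z,\bfe\ra\bfe .
$$
The left-hand side is orthogonal to $iu$, as an integration by parts shows. On the other hand, $\la\bfe,iu\ra\ge\|u_0\|-\|z\|>0$. Hence $\la z,\bfe\ra=0$, and $u$ solves \eqref{eq:main}. It is of class $C^2$ by Schauder estimates.

Formula \eqref{eq:prof} follows from $S=ks+O(h)$ and $\varphi=U(1+o(h))$, since $h\asymp\lambda^{-\eta/2}$. The function $u_0$ vanishes at distance larger than $2r_m=o(\lambda^{-1/4})$ from $\g$, which gives the estimate away from $\g$. For $p=p_c$ we get $\|u\|^2\to\ell\cM$, because $\frac2{p-1}=\frac d2$. Finally, let $\mathcal B$ consist of the excluded subsets of the $I_m$, together with the finitely many $I_m$ for which $m$ is not large enough. Its measure in $(0,T)$ is at most $C\sum_{m\le\sqrt T}m^{1-\eta/2}+C=O(T^{1-\eta/4})$.\hfill\rule{2mm}{2mm}

\section{Appendix: proof of Proposition \ref{p:sharp}}

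We use a Morawetz-type identity. We argue by contradiction along a subsequence, and drop the index $j$. Let $\phi\ge0$ be a smooth function on $M$, equal to $\frac12|y|^2$ near $\g$. Multiplying the equation by $2\n\phi\cdot\n\bar u+(\D_g\phi)\bar u$ and by $\phi\bar u$, integrating and taking real parts, we obtain
\begin{equation}\label{eq:mor}
2\int_M\n^2\phi(\n u,\n\bar u)=\frac{p-1}{p+1}\int_M(\D_g\phi)|u|^{p+1}+O(\|u\|^2),
\end{equation}
\begin{equation}\label{eq:mor2}
\lambda\int_M\phi|u|^2\le\int_M\phi|\n u|^2+O(\|u\|^2).
\end{equation}
By \eqref{eq:met}, we have $\n^2\phi(\pa_s,\pa_s)=-R(y,y)+O(|y|^3)$, while the other entries of $\n^2\phi$ differ from those of $|dy|^2$ by $O(|y|^2)$. Since $R<0$, for any small $t>0$ there is a thin tube $\mathcal T$ about $\g$ in which
$$
\n^2\phi(\n u,\n\bar u)\ge(1-t)|\n_yu|^2+c|y|^2|\pa_su|^2,\qquad \D_g\phi\le d+t,
$$
and in which the volume density lies between $1-t$ and $1+t$. By our assumptions, the complement of $\mathcal T$ contributes $O(\|u\|^2)$ to both sides of \eqref{eq:mor}.

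If $\|u\|_\infty^{p-1}=o(\lambda^{1/2})$, the right-hand side of \eqref{eq:mor} is $o(\lambda^{1/2})\|u\|^2$. Suppose instead that $p=p_c$, and that the mass on each normal disc is at most $\cM'<\cM$. We apply on each disc, to a cutoff of $u$, the sharp inequality of \cite{mw1},
$$
\frac2{p+1}\int_{\R^d}|b|^{p+1}\le\Big(\frac{\|b\|^2}\cM\Big)^{2/d}\int_{\R^d}|\n b|^2 .
$$
As $d(p-1)=4$, the right-hand side of \eqref{eq:mor} is then at most
$$
2(1+Ct)(\cM'/\cM)^{2/d}\int_{\mathcal T}|\n_yu|^2+O(\|u\|^2),
$$
and for small $t$ the first term is absorbed by the left-hand side. In both cases
$$
\int_{\mathcal T}\big(|\n_yu|^2+|y|^2|\pa_su|^2\big)=o(\lambda^{1/2})\|u\|^2 .
$$
Together with \eqref{eq:mor2}, this gives $\int_{\mathcal T}(|\n_yu|^2+\lambda|y|^2|u|^2)=o(\lambda^{1/2})\|u\|^2$. But $-\D_y+\lambda|y|^2\ge d\lambda^{1/2}$ on $\R^d$. Applying this to a cutoff of $u$, we reach a contradiction, since almost all the mass of $u$ lies near $\g$.\hfill\rule{2mm}{2mm}

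\end{document}
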